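\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\e}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\m}{\mathbf m}

\title{Optimal bounds for matrix Kloosterman sums to all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

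\begin{abstract}
We prove a Weil--Estermann bound for Kloosterman sums over $\GL_n(\Z/c\Z)$. It holds for every modulus and every pair of coefficient matrices, and all of its exponents are optimal. We also extend Sali\'e's formula to arbitrary pairs, and find the maximal order of the sums when the coefficients are prescribed up to their last $p$-adic digits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The subject of the paper}

This paper is about the size of the exponential sums
\[
K_n(A,B;c)=\sum_{X\in\GL_n(\Z/c\Z)}e^{2\pi i\tr(AX+BX^{-1})/c},\qquad A,B\in M_n(\Z).
\]
For $n=1$ these are the classical Kloosterman sums, and the standard estimate is that of Weil and Estermann \cite{Weil,Est},
\begin{equation}\label{eq-WE}
|K_1(A,B;c)|\le \tau(c)\,c^{1/2}\,(A,B,c)^{1/2}.
\end{equation}
It needs no hypothesis on the modulus or on the coefficients, and both exponents are best possible. We look for an estimate with the same features for every $n$.

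Prime power moduli and finite fields can be treated together. Let $\cO$ be a discrete valuation ring with uniformizer $\pi$ and residue field $\F_q$, and let $R=\cO/\pi^k$, $k\ge1$. We always assume that
\begin{equation}\label{eq-hyp}
q\text{ is odd,}\quad\text{or}\quad k=1,\quad\text{or}\quad \cO=\Z_2,
\end{equation}
which allows every finite field and every ring $\Z/p^k\Z$. Let $\varphi$ be an additive character of $R$ that is non-trivial on $\pi^{k-1}R$, put $\psi=\varphi\circ\tr$, and for $a,b\in M_n(R)$ let
\[
K_n(a,b)=\sum_{x\in\GL_n(R)}\psi(ax+bx^{-1}).
\]
By the Chinese remainder theorem $K_n(A,B;c)$ is a product of such sums. Let $\delta(n)\in\{0,1\}$ be the parity of $n$.

Erd\'elyi and T\'oth \cite{ET} studied these sums over $\F_q$, in connection with rational points on expanding horospheres. Their main bound \cite[Theorem 1.8]{ET}, proved with \'etale cohomology, is
\begin{equation}\label{eq-ET1}
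|K_n(a,I)|\ll_n q^{(3n^2-\delta(n))/4}\qquad(a\in\GL_n(\F_q)).
\end{equation}
For singular $a,b$ with $r=\max(\rk a,\rk b)$ they obtain \cite[Theorem 1.10]{ET}
\begin{equation}\label{eq-ET2}
|K_n(a,b)|\le 2q^{n^2-r(n-r)+\binom{\min(r,n-r)}{2}}.
\end{equation}
The sums $K_n(a,I)$ over $\F_q$ have since been evaluated in work of Erd\'elyi, Sawin and T\'oth \cite{EST} and of Zelingher \cite{Zel}.

For $c=p^k$ with $k>1$ and $n>1$, Erd\'elyi, T\'oth and Z\'abr\'adi \cite{ETZ} save a factor $p^{\lceil k/2\rceil n}$ over the trivial bound when $A,B$ are not both $0$ modulo $p$, with refinements in terms of ranks modulo $p$. They also evaluate the sum when $AB$ is invertible and regular semisimple modulo $p$. El-Baz, Lee and Str\"ombergsson \cite{EBLS} treat general moduli for their equidistribution theorem, and for $n>1$ they save essentially $(c/(A,B,c))^{n-1}$. Once common factors are removed, these estimates use $A$ and $B$ only modulo the primes dividing $c$. We will see that the natural bound involves half of the elementary divisors.

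\subsection{Statements of the results}

Let $d_1(A)\mid d_2(A)\mid\dots\mid d_n(A)$ be the diagonal entries of the Smith normal form of $A\in M_n(\Z)$, zeros included. Define the weights
\[
w_{n,i}=\begin{cases}n+1-2i&\text{if }i\le n/2,\\ 1/2&\text{if }i=(n+1)/2,\\ 0&\text{if }i>(n+1)/2.\end{cases}
\]
Their sum is $(n^2+\delta(n))/4$. Our main result is the following.

\begin{thm}\label{thm-global}
There is an absolute constant $C$ such that for all $n,c\ge1$ and all $A,B\in M_n(\Z)$
\[
|K_n(A,B;c)|\le C^{\,n\omega(c)}\,c^{(3n^2-\delta(n))/4}\prod_{i=1}^{\lceil n/2\rceil}\big(d_i(A),d_i(B),c\big)^{w_{n,i}}.
\]
\end{thm}

Here $\omega(c)$ is the number of primes dividing $c$. For $n=1$ the exponents are those of \eqref{eq-WE}.

The theorem comes from a local statement. The \emph{type} of a matrix $b$ over $R$ is the sequence $k\ge\nu_1(b)\ge\nu_2(b)\ge\dots\ge0$ for which the column module of $b$ is isomorphic to $\bigoplus_i\cO/\pi^{\nu_i(b)}$. For a matrix of any size put
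\[
\sigma_n(b)=\sum_{i\ge1}w_{n,i}\,\nu_i(b).
\]

\begin{thm}\label{thm-local}
There is an absolute constant $C$ such that for all $a,b\in M_n(R)$
\[
|K_n(a,b)|\le 2^{\delta(n)}\big(1+Cq^{-1/2}\big)^n\,|\GL_n(R)|\,q^{-\sigma_n(b)}.
\]
\end{thm}

The case $k=1$ reads as follows.

\begin{cor}\label{cor-field}
If $a,b\in M_n(\F_q)$ and $r=\max(\rk a,\rk b)$, then
\[
|K_n(a,b)|\le 2^{\delta(n)}\big(1+Cq^{-1/2}\big)^n\cdot
\begin{cases}q^{n^2-r(n-r)}&\text{if }r\le n/2,\\ q^{(3n^2-\delta(n))/4}&\text{if }r\ge n/2.\end{cases}
\]
\end{cor}

So \eqref{eq-ET1} holds as soon as one of the two matrices has rank at least $n/2$, and the binomial coefficient in \eqref{eq-ET2} can be deleted. The only geometric input in the proof is Weil's bound for $n=1$.

The bound is attained for every modulus and every choice of the elementary divisors that occur in it.

\begin{thm}\label{thm-sharp}
There is a constant $C_n$ with the following property. For every $c\ge1$ and every chain of positive divisors $g_1\mid g_2\mid\dots\mid g_{\lceil n/2\rceil}\mid c$ there are $A,B\in M_n(\Z)$ with $(d_i(B),c)=g_i$ for $i\le\lceil n/2\rceil$ and
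\[
|K_n(A,B;c)|\ge C_n^{-\omega(c)}\,c^{(3n^2-\delta(n))/4}\prod_{i=1}^{\lceil n/2\rceil}g_i^{\,w_{n,i}}.
\]
\end{thm}

For even $n$ the constant in Theorem~\ref{thm-local} is also asymptotically optimal as $q\to\infty$, see Proposition~\ref{pro-scalar}.

Next we turn to individual pairs. The usual stationary phase argument restricts the sum to the solutions of $xax\equiv b$ modulo $\pi^{\lfloor k/2\rfloor}$, see \cite{ETZ}. In fact one may require this congruence modulo $\pi^{k-1}$, however degenerate the solutions are. This extends Sali\'e's formula \cite{Salie}, and its regular semisimple version in \cite{ETZ}, to all pairs.

\begin{thm}\label{thm-salie}
Let $q$ be odd and $k\ge2$. For all $a,b\in M_n(R)$
\[
K_n(a,b)=\sum_{\substack{x\in\GL_n(R)\\ xax\equiv b\ (\pi^{k-1})}}G(ax)\,\psi(ax+bx^{-1}),
\]
where $G$ is the normalized Gauss sum
\[
G(y)=\frac{\sum_{u\in\pi M_n(R)}\psi(yu^2)}{|\{u\in\pi M_n(R):\pi(yu+uy)=0\}|}.
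\]
\end{thm}

Iterating this formula gives the true order of magnitude. Let $c^\flat=c/(c,8\prod_{p\mid c}p)$. Thus the exponent $k$ of a prime $p$ in $c$ is lowered to $k^\flat=k-1$ if $p$ is odd, and to $k^\flat=\max(k-4,0)$ if $p=2$. Let $\cY(A,B)$ be the set of $Y\in M_n(\Z/c\Z)$ such that
\[
Y\equiv AX\equiv X^{-1}B\pmod{c^\flat}\quad\text{for some }X\in\GL_n(\Z/c\Z).
\]
Put $Z(Y)=\{U\in M_n(\Z/c\Z):YU+UY=0\}$ and
\[
H(A,B;c)=c^{n^2/2}\max_{Y\in\cY(A,B)}|Z(Y)|^{1/2},
\]
the maximum over the empty set being $0$. This quantity depends only on $(A,B)$ modulo $c^\flat$.

\begin{thm}\label{thm-pointwise}
There is a constant $C_n$ such that the following hold for all $c\ge1$ and $A,B\in M_n(\Z)$.
\begin{enumerate}
\item[(i)] $|K_n(A,B;c)|\le C_n^{\omega(c)}H(A,B;c)$.
\item[(ii)] $|K_n(A',B';c)|\ge C_n^{-\omega(c)}H(A,B;c)$ for some $(A',B')\equiv(A,B)\pmod{c^\flat}$.
\end{enumerate}
\end{thm}

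As an illustration we find the exact exponent for each rank.

\begin{cor}\label{cor-rank}
Let $p$ be odd, $k\ge2$ and $0\le r\le n$. The maximum of $|K_n(A,B;p^k)|$ over the pairs for which $B$ has rank $r$ modulo $p$ is $\asymp_n p^{k(n^2+h)/2}$, where
\[
h=\begin{cases}(n-r)^2+r^2&\text{if }r\le n/2,\\
2(n-r)^2+(2r-n)^2&\text{if }n/2\le r\le 2n/3,\\
(n-r)^2+\lfloor r^2/2\rfloor&\text{if }r\ge 2n/3.\end{cases}
\]
\end{cor}

\begin{rem}
The two bounds are optimal in different senses. Theorem~\ref{thm-global} is optimal when the first $\lceil n/2\rceil$ elementary divisors are prescribed. Corollary~\ref{cor-rank} shows that the remaining ones can force further cancellation. Theorem~\ref{thm-pointwise} is optimal among all bounds that depend only on $(A,B)$ modulo $c^\flat$. It does not determine how the size varies inside such a class, and for squarefree $c$ it is trivial.
\end{rem}

\subsection{The organization of the paper}

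In Section~\ref{sec-identities} we write $K_n$ as an average of sums of size $n-1$ and $n-2$. As in \cite[Section 2]{ET}, we decompose $\GL_n$ with respect to the stabilizer of a line and sum over its unipotent radical. We do not use eigenvectors or Jordan forms, which are not available over $R$. The smaller sums are attached instead to random corners of the coefficient matrices. Section~\ref{sec-estimates} shows that on average such a corner loses almost nothing of $\sigma$, and deduces Theorems~\ref{thm-global} and~\ref{thm-local}.

Section~\ref{sec-degenerate} is independent of these two sections and proves Theorems~\ref{thm-salie} and~\ref{thm-pointwise}. There $K_n$ is viewed as a sum over the odd involutions of a graded algebra, and the algebra is shrunk repeatedly along its radical. This is a form of $p$-adic stationary phase \cite{Salie,DF}, and the shrinking is modelled on the reduction step of the orbit method \cite{Kir}. Section~\ref{sec-examples} contains the extremal examples and the proofs of Theorem~\ref{thm-sharp} and Corollary~\ref{cor-rank}.

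\subsubsection*{Notational conventions}
Vectors are columns unless stated otherwise, and $\e_i$ is the $i$-th standard basis vector. For a scalar or vector $\xi$ over $R$, $\ord\xi$ is the largest $j\le k$ such that $\pi^j$ divides $\xi$. A vector is primitive if $\ord\xi=0$. The symbol $\oplus$ between matrices denotes a block diagonal matrix, and $\E$ denotes an average. Implied constants are absolute unless a subscript shows otherwise. We put
\[
f(x)=\tr(ax+bx^{-1}),\qquad \kappa_n(a,b)=K_n(a,b)/|\GL_n(R)|,\qquad\kappa_0=1.
\]

\section{Identities via reduction of rank}\label{sec-identities}

\subsection{The types of the two coefficients}

Changes of variables give
\begin{equation}\label{eq-inv}
\kappa_n(a,b)=\kappa_n(b,a)=\kappa_n(h_1^{-1}ah_0,\,h_0^{-1}bh_1)\qquad(h_0,h_1\in\GL_n(R)).
\end{equation}
If $k\ge2$ and $(a,b)=(\pi a_1,\pi b_1)$, then $\kappa_n(a,b)$ equals the normalized sum of $(a_1,b_1)$ over $\cO/\pi^{k-1}$, formed with the character $t\mapsto\varphi(\pi t)$. We call this \emph{cancelling $\pi$}. It preserves the types and the assumption \eqref{eq-hyp}.

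The next lemma sharpens an observation of \cite{ETZ}, where the Smith forms are shown to agree modulo $p^{\lfloor k/2\rfloor}$.

\begin{lem}\label{lem-types}
If $K_n(a,b)\ne0$, then $\nu_i(a)=\nu_i(b)$ whenever one of these two numbers is at least $2$.
\end{lem}

\begin{proof}
The set $\mathcal I=\{u\in\pi M_n(R):au=0\}$ is a nilpotent right ideal, so $I+\mathcal I$ is a group. For $u\in\mathcal I$ we have
\[
f((I+u)^{-1}x)=f(x)+\tr(bx^{-1}u).
\]
Average over $u$. If $K_n(a,b)\neq0$, there is an $x$ with $\tr(bx^{-1}\mathcal I)=0$, and hence with $bx^{-1}\mathcal I=0$. This says that $\ker(\pi a)\subset\ker(\pi bx^{-1})$, so $\pi bR^n$ is a quotient of $\pi aR^n$. By symmetry these two finite modules are isomorphic.
\end{proof}

\subsection{A parabolic decomposition over $R$}\label{sec-parabolic}

In this subsection $n\ge2$ and
\begin{equation}\label{eq-b}
b=1\oplus\bar b,\qquad \bar b\in M_{n-1}(R).
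\end{equation}
Let $\bar a$ be the lower right corner of $a$ of size $n-1$. For $\xi\in R^n$ let $\xi'\in R^{n-1}$ be $\xi$ without its first coordinate. For $0\le j\le k$ put
\[
X_j=\{x\in\GL_n(R):\ord (x\e_1)'=j\},\qquad
S_j=\frac1{|\GL_n(R)|}\sum_{x\in X_j}\varphi(f(x)),
\]
so that $\kappa_n(a,b)=S_0+\dots+S_k$. Counting first columns shows that
\begin{equation}\label{eq-Pj}
P_j:=|X_j|/|\GL_n(R)|\le q^{-j(n-1)}.
\end{equation}

For $j<k$ choose independently and uniformly $h_0,h_1\in 1\oplus\GL_{n-1}(R)$, and $s\in\GL_2(R)$ subject to $\ord s_{21}=j$. Viewing $R^2$ as the span of $\e_1,\e_2$ in $R^n$, put
\[
\xi=h_0s\e_1,\qquad \eta=h_1s^{-1}\e_1,\qquad m=\min(j,\lfloor k/2\rfloor).
\]
With diagonal blocks of sizes $2$ and $n-2$, write
\[
h_1^{-1}ah_0=\begin{pmatrix}a^\dagger&*\\ *&a''\end{pmatrix},\qquad
h_0^{-1}bh_1=\begin{pmatrix}b^\dagger&*\\ *&b''\end{pmatrix}.
\]
Let $\mathbf 1_j$ be the indicator of the event
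\begin{equation}\label{eq-event}
\eta'=(a\xi)'\qquad\text{and}\qquad a_{11}s_{11}^2\equiv1\pmod{\pi^m}.
\end{equation}
The second condition is empty when $j=0$.

\begin{pro}\label{pro-reduction}
\begin{enumerate}
\item[(i)] $S_k=P_k\,\kappa_1(a_{11},1)\,\kappa_{n-1}(\bar a,\bar b)$ if $(a\e_1)'=0$, and $S_k=0$ otherwise.
\item[(ii)] For $0\le j<k$,
\[
S_j=P_j\,\E_{h_0,h_1,s}\big[\mathbf 1_j\;\psi(a^\dagger s+b^\dagger s^{-1})\,\kappa_{n-2}(a'',b'')\big].
\]
\end{enumerate}
\end{pro}

\begin{proof}
For $0\le m<k$ let $U_m$ be the group of matrices $g=I+\e_1u$, where $u$ is a row vector with $t:=u\e_1\in\pi^{k-m}R$. Since $g^{-1}=I-(1+t)^{-1}\e_1u$ and $b\e_1=\e_1$,
\begin{equation}\label{eq-shift}
f(xg)=f(x)+u\,ax\e_1-(1+t)^{-1}u\,x^{-1}\e_1 .
\end{equation}

(i) Every element of $X_k$ is uniquely $xg$ with $x=\mu\oplus\bar x$ and $g\in U_0$. By \eqref{eq-shift} the average over $g$ is $\varphi(f(x))$ if $(a\e_1)'=0$, and zero otherwise. Now average over $\mu\in R^*$ and $\bar x\in\GL_{n-1}(R)$.

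(ii) In addition choose $x''\in\GL_{n-2}(R)$ uniformly, and put $x=h_0(s\oplus x'')h_1^{-1}$. Then $x\e_1=\xi$ and $x^{-1}\e_1=\eta$, and $\ord\xi'=\ord\eta'=j$.

The vector $\xi$ is uniformly distributed over the primitive vectors with $\ord\xi'=j$. If $g$ is uniform in $U_0$, then $h_1^{-1}g$ is uniform in the stabilizer of $\e_1$. Therefore $xg$ is uniform in $X_j$. The same is true for $g$ uniform in $U_m$, because $U_0\subset U_m$ and $X_jU_m=X_j$.

For our choice of $m$ we have $t^2=0$ and $t\eta'=0$, so $t\,u\eta=0$. Hence \eqref{eq-shift} becomes
\[
f(xg)=f(x)+u(a\xi-\eta).
\]
The average over $g\in U_m$ is $\varphi(f(x))$ if $a\xi-\eta\in\pi^mR\,\e_1$, and zero otherwise. If $m\geq1$, then modulo $\pi^m$ we have $\xi\equiv s_{11}\e_1$ and $\eta\equiv s_{11}^{-1}\e_1$. So this condition is \eqref{eq-event}. It does not involve $x''$, and
\[
f(x)=\tr(a^\dagger s+b^\dagger s^{-1})+\tr(a''x''+b''x''^{-1}).
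\]
Averaging over $x''$ finishes the proof.
\end{proof}

\section{Estimates}\label{sec-estimates}

\subsection{The type of a random corner}

\begin{lem}\label{lem-corner}
Let $z\in M_N(R)$, let $h_0,h_1\in\GL_N(R)$ be independent and uniform, and let $z''$ be $h_0^{-1}zh_1$ without its first row and column. Then
\[
\E\,q^{-\sigma_{N-1}(z'')}\le\big(1+O(q^{-1/2})\big)\,q^{-\sigma_{N-1}(z)}.
\]
\end{lem}

\begin{proof}
We may assume $N\ge2$. Write $\sigma=\sigma_{N-1}$, $w_i=w_{N-1,i}$ and $M=\lfloor N/2\rfloor$. The $w_i$ are non-increasing, they vanish for $i>M$, and
\begin{equation}\label{eq-w}
N-i-w_i\ge i-\tfrac12\qquad(i\le M).
\end{equation}

Transposition does not change the type. It is therefore enough to prove the inequality for the deletion of the first row of $h_0^{-1}z$, where $z$ is any matrix with $N$ rows, and to apply this twice.

Let $L\subset R^N$ be the column module of $z$, of type $\nu$. The deletion replaces $L$ by its image $\bar L$ in $R^N/R\theta$, where $\theta=h_0\e_1$ is a uniform primitive vector. Let $\bar\nu$ be the type of $\bar L$. After a change of basis $L=\bigoplus_i\pi^{k-\nu_i}R\,\e_i$. Put
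\[
t_i=\min_{l>i}\ord\theta_l,\qquad m_i=t_i-t_{i-1}\ge0,
\]
and note that $t_0=0$. The module $R\theta\cap(R\e_1+\dots+R\e_i)$ has length $t_i$. So the first $i$ summands of $L$ map onto a submodule of $\bar L$ of length at least $\nu_1+\dots+\nu_i-t_i$. This submodule has $i$ generators, whence
\[
\bar\nu_1+\dots+\bar\nu_i\ge\nu_1+\dots+\nu_i-t_i .
\]
Multiplying by $w_i-w_{i+1}\ge 0$ and summing over $i\le M$ gives
\[
\sum_i w_i\bar\nu_i\ge\sigma(z)-\sum_{i\le M}w_im_i.
\]

Given values of $m_1,\dots,m_M$ force $\ord\theta_l\ge t_{\min(l-1,M)}$ for all $l$. They therefore occur with probability at most $(1-q^{-N})^{-1}q^{-\sum_{i\le M}(N-i)m_i}$. By \eqref{eq-w},
\[
\E\,q^{\sum_{i\le M}w_im_i}\le(1-q^{-N})^{-1}\prod_{i\ge1}\big(1-q^{-(i-1/2)}\big)^{-1}=1+O(q^{-1/2}).\qedhere
\]
\end{proof}

\subsection{The proofs of Theorems~\ref{thm-global} and~\ref{thm-local}}

The assumption \eqref{eq-hyp} enters through two classical facts. First, a unit has at most four square roots modulo $\pi^m$ for $m\le k$. Second,
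\begin{equation}\label{eq-K1}
|\kappa_1(\alpha,1)|\le2\big(1+O(q^{-1})\big)q^{-k/2}\qquad(\alpha\in R).
\end{equation}
Indeed $|K_1(\alpha,1)|\le2q^{k/2}$ by \cite{Weil} if $k=1$. For odd $q$ and $k\ge2$ the same bound is Sali\'e's; it also follows from Theorem~\ref{thm-salie}, where for $n=1$ there are at most $2q$ terms, each of modulus $q^{k/2-1}$. For $\cO=\Z_2$, averaging over $1+2^{\lceil k/2\rceil}R$ restricts the sum to $\alpha x^2\equiv1\pmod{2^{\lfloor k/2\rfloor}}$, which gives $|K_1(\alpha,1)|\le6\cdot2^{k/2}$.

Fix $q$, and let $\Gamma_n$ be the supremum of $q^{\sigma_n(b)}|\kappa_n(a,b)|$ over all $R,\varphi,a,b$ with this $q$. Thus $\Gamma_0=1$, and $\Gamma_n\geq1$ for all $n$.

\begin{pro}\label{pro-cells}
Let $n\ge2$ and let $b$ be as in \eqref{eq-b}. Then
\[
|S_0|\le\big(1+O(q^{-1/2})\big)\Gamma_{n-2}\,q^{-\sigma_n(b)},\qquad
\sum_{j=1}^k|S_j|\ll q^{-1/2}(\Gamma_{n-1}+\Gamma_{n-2})\,q^{-\sigma_n(b)}.
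\]
\end{pro}

\begin{proof}
Since $w_{n,i+1}=w_{n-2,i}\le w_{n-1,i}$, we have
\begin{equation}\label{eq-sigma}
\sigma_n(b)=k(n-1)+\sigma_{n-2}(\bar b),\qquad\sigma_{n-1}(\bar b)\ge\sigma_{n-2}(\bar b).
\end{equation}
Proposition~\ref{pro-reduction}(i), \eqref{eq-Pj} and \eqref{eq-K1} now give $|S_k|\ll q^{-k/2}\Gamma_{n-1}q^{-\sigma_n(b)}$.

Let $j<k$. By Proposition~\ref{pro-reduction}(ii),
\[
|S_j|\le P_j\,\Gamma_{n-2}\,\E\big[\mathbf 1_j\,q^{-\sigma_{n-2}(b'')}\big].
\]
Fix $s$, $h_0$ and the last $n-2$ columns of $h_1$. This determines $\xi$ and $b''$. The vector $(h_1\e_2)'$ is still uniform in a set of $(1-q^{-1})q^{k(n-1)}$ elements, and
\[
\eta'=(s^{-1})_{21}\,(h_1\e_2)',\qquad\ord(s^{-1})_{21}=j.
\]
Hence the first condition in \eqref{eq-event} has conditional probability at most $(1-q^{-1})^{-1}q^{-(k-j)(n-1)}$.

The second condition involves only $s$, so it is independent of $b''$. Call its probability $\rho_j$. The matrix $b''$ is a random corner of $\bar b$, and Lemma~\ref{lem-corner} with \eqref{eq-Pj} and \eqref{eq-sigma} gives
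\[
|S_j|\le\big(1+O(q^{-1/2})\big)\rho_j\,\Gamma_{n-2}\,q^{-\sigma_n(b)}.
\]
We have $\rho_0=1$. For $1\le j<k$ the entry $s_{11}$ is a uniform unit and $m\ge j/2$, so $\rho_j\le8q^{-m}\le8q^{-j/2}$. The sum of these bounds over $j\geq 1$ is $O(q^{-1/2})$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm-local}]
The case $b=0$ is trivial. Suppose that $0<\nu_1(b)<k$. If $\nu_1(a)=k$, the sum vanishes by Lemma~\ref{lem-types}. Otherwise we cancel $\pi$. So we may assume that $\nu_1(b)=k$, and by \eqref{eq-inv} that $b=1\oplus\bar b$.

By \eqref{eq-K1} and Proposition~\ref{pro-cells} there is an $\epsilon=O(q^{-1/2})$, independent of $n$, such that
\[
\Gamma_1\le2(1+\epsilon),\qquad\Gamma_n\le(1+\epsilon)\Gamma_{n-2}+\epsilon\,\Gamma_{n-1}\quad(n\ge2).
\]
Induction gives $\Gamma_n\le2^{\delta(n)}(1+3\epsilon)^n$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm-global}]
We may assume that $c=p^k$ and that the sum is not zero. By Lemma~\ref{lem-types} the types of $A$ and $B$ differ only in the number of entries equal to $1$. By symmetry we may therefore assume that $\nu_i(B)\ge\nu_i(A)$ for all $i$. Then $(d_i(A),d_i(B),p^k)=p^{k-\nu_i(B)}$, and
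\[
p^{kn^2-\sigma_n(B)}=p^{k(3n^2-\delta(n))/4}\prod_i p^{(k-\nu_i(B))w_{n,i}}.
\]
Now apply Theorem~\ref{thm-local}.
\end{proof}

\section{Degenerate critical points}\label{sec-degenerate}

In subsections \ref{sec-odd}--\ref{sec-descent} we assume that $q$ is odd. For $y\in M_n(R)$ we write $Z(y)=\{u\in M_n(R):yu+uy=0\}$.

\subsection{Odd involutions}\label{sec-odd}

Grade $\cM=M_{2n}(R)$ modulo $2$ by calling the block diagonal matrices even and the block antidiagonal ones odd. The even and odd parts of a graded submodule $L$ are $L^+$ and $L^-$. Put
\[
\m=\begin{pmatrix}0&a\\ b&0\end{pmatrix},\qquad\ell(u)=\tr(\m u).
\]
In this way the pairs $(a,b)$ correspond to the $R$-linear forms on $\cM$ that vanish on $\cM^+$.

For a graded $R$-subalgebra $\cA\subset\cM$ containing $1$ let $\Omega(\cA)=\{\x\in\cA^-:\x^2=1\}$. The elements of $\Omega(\cM)$ are the matrices
\[
\x=\begin{pmatrix}0&x^{-1}\\ x&0\end{pmatrix},\qquad x\in\GL_n(R),
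\]
and $\ell(\x)=f(x)$. Thus $K_n(a,b)=\sum_{\x\in\Omega(\cM)}\varphi(\ell(\x))$.

For a graded submodule $L$ put $L(\x)=\{v\in L^+:v\x=-\x v\}$. If $\x\in\Omega(\cA)$, the module $\cA(\x)$ carries the symmetric form
\[
Q(u,v)=\ell(\x(uv+vu))=-\ell([u,\x v]),
\]
and we define
\[
\Theta_\cA(\x)=|\cA(\x)|\cdot|\{u\in\cA(\x):Q(u,\cA(\x))=0\}|.
\]
In the full matrix algebra, $\cM(\x)$ consists of the matrices $v=u\oplus(-xux^{-1})$ with $u\in M_n(R)$. A direct calculation gives
\begin{equation}\label{eq-hessian}
\tfrac12\ell(\x v^2)=\tr(yu^2),\qquad\Theta_\cM(\x)=|R|^{n^2}|Z(y)|,\qquad\text{where }y=\tfrac12(ax+x^{-1}b).
\end{equation}

\begin{lem}\label{lem-class}
Let $\cJ$ be a graded nilpotent ideal of $\cA$, let $D$ be a congruence class of $\Omega(\cA)$ modulo $\cJ$, and let $\x\in D$. Put $T(\x)=\{g\in1+\cJ^+:\x g\x=g^{-1}\}$. Then $g\mapsto\x g$ and $g\mapsto\x g^2=g^{-1}\x g$ are bijections from $T(\x)$ onto $D$, and $g\mapsto g-g^{-1}$ is a bijection from $T(\x)$ onto $\cJ(\x)$.
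\end{lem}

\begin{proof}
The first map is a bijection because $(\x g)^2=1$ means $\x g\x=g^{-1}$. If $g=1+u$, then $g^2-1$ and $g-g^{-1}$ are power series in $u$ over $\Z[1/2]$ that begin with $2u$. Such series have compositional inverses. So $g\mapsto g^2$ permutes $1+\cJ^+$, and $g\mapsto g-g^{-1}$ maps it bijectively onto $\cJ^+$. Both maps commute with conjugation by $\x$, and they turn the inversion of $g$ into inversion and negation respectively. The other two claims follow.
\end{proof}

\subsection{Summing along the radical}

Let $\cJ$ now be the Jacobson radical of $\cA$. It is nilpotent, and it is graded because $2$ is invertible. Put
\[
\cA'=\{u\in\cA:\ell([u,\cJ])=0\},\qquad\cJ'=\cJ\cap\cA'.
\]
The identity
\begin{equation}\label{eq-cocycle}
[uv,z]=[u,vz]+[v,zu]
\end{equation}
shows that $\cA'$ is a subalgebra. It is graded since $\ell$ vanishes on even elements. For $\x\in\Omega(\cA')$ define
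\[
\gamma_\cA(\x)=\frac1{|\cJ'(\x)|}\sum_{v\in\cJ(\x)}\varphi\big(\tfrac12\ell(\x v^2)\big).
\]
Both $\cA'$ and $\gamma_\cA$ depend on $\ell$ only through its restriction to $\cJ$.

Call a function on $\Omega(\cA)$ \emph{invariant} if it is unchanged under conjugation by the even units of $\cA$. Conjugation by a unit of $\cA'$ preserves $\ell|_\cJ$, so $\gamma_\cA$ is an invariant function on $\Omega(\cA')$.

\begin{pro}\label{pro-step}
\begin{enumerate}
\item[(i)] For every invariant function $F$ on $\Omega(\cA)$,
\[
\sum_{\x\in\Omega(\cA)}F(\x)\varphi(\ell(\x))=\sum_{\x\in\Omega(\cA')}F(\x)\gamma_\cA(\x)\varphi(\ell(\x)).
\]
\item[(ii)] For $\x\in\Omega(\cA')$ we have $\Theta_\cA(\x)=|\gamma_\cA(\x)|^2\,\Theta_{\cA'}(\x)$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) By Lemma~\ref{lem-class}, $F$ is constant on each class $D$ modulo $\cJ$. It is therefore enough to compute $\Sigma_D=\sum_{\x\in D}\varphi(\ell(\x))$. For $\x\in\Omega(\cA)$ we have $[\x,\cJ^+]=\x\cJ(\x)$, while $[\x,\cJ^-]$ is even. Hence
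\begin{equation}\label{eq-critical}
\x\in\cA'\iff\ell(\x\cJ(\x))=0.
\end{equation}

Consider the map $(\x,g)\mapsto(\x g,\x g^{-1})$ from the pairs with $\x\in D$ and $g\in T(\x)$ to $D\times D$. It is injective, since $(\x g^{-1})(\x g)=g^2$ determines $g$. By counting, it is bijective. Using the variable $v=g-g^{-1}$ and \eqref{eq-critical} we obtain
\begin{equation}\label{eq-square}
|\Sigma_D|^2=\sum_{\x\in D}\ \sum_{v\in\cJ(\x)}\varphi(\ell(\x v))=|D|\cdot|D\cap\cA'|.
\end{equation}
In particular $\Sigma_D=0$ if $D$ does not meet $\cA'$.

Let $\x\in D\cap\cA'$. For $g\in T(\x)$ and $v=g-g^{-1}$ we have
\[
g^2=1+\tfrac12v^2+\tfrac12(g^2-g^{-2}),
\]
and the last term lies in $\cJ(\x)$. By \eqref{eq-critical}, $\ell(\x g^2)=\ell(\x)+\frac12\ell(\x v^2)$. Summing over $g$ gives
\[
\Sigma_D=|\cJ'(\x)|\,\gamma_\cA(\x)\varphi(\ell(\x)).
\]
Lemma~\ref{lem-class}, applied to $\cA'$ and $\cJ'$, shows that $|\cJ'(\x)|=|D\cap\cA'|$. Averaging the last formula over $\x\in D\cap\cA'$ proves (i). Comparison with \eqref{eq-square} also gives
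\[
|\gamma_\cA(\x)|^2=|\cJ(\x)|/|\cJ'(\x)|.
\]

(ii) Write $V=\cA(\x)$ and $W=\cJ(\x)$. An element $u\in V$ lies in $\cA'$ if and only if $\ell([u,\x z])=0$ for all $z\in\cJ^+$. If $z$ commutes with $\x$, then $[u,\x z]\in\x\cJ(\x)$, and the condition holds by \eqref{eq-critical}. Only $z\in W$ remains. So, with orthogonality taken in $V$ with respect to $Q$,
\[
\cA'(\x)=W^\perp,\qquad\cJ'(\x)=W':=W\cap W^\perp.
\]

Let $N=V^\perp$. The pairing $\varphi\circ Q$ is perfect on $V/N$. Hence $|W^\perp|=|V||N|/|W+N|$, and the radical of $W^\perp$ is $W^\perp\cap(W+N)=W'+N$. Since $W'\cap N=W\cap N$,
\[
\Theta_{\cA'}(\x)=|V||N|\,\frac{|W'+N|}{|W+N|}=\Theta_\cA(\x)\,\frac{|W'|}{|W|}.\qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm-salie}]
Take $\cA=\cM$ and $F=1$. Then $\cJ=\pi\cM$ and $\cM'=\{u:\pi[\m,u]=0\}$. Thus
\begin{equation}\label{eq-first}
\x\in\cM'\iff ax\equiv x^{-1}b\pmod{\pi^{k-1}}.
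\end{equation}
For such $\x$ the matrix $y$ of \eqref{eq-hessian} satisfies $\pi y=\pi ax$. By \eqref{eq-hessian} and the description $\cJ'(\x)=W\cap W^\perp$ we get $\gamma_\cM(\x)=G(ax)$.
\end{proof}

\subsection{Descent to the residue field}\label{sec-descent}

Put $\cA_0=\cM$ and $\cA_{i+1}=\cA_i'$, and let $\cJ_i$ be the radical of $\cA_i$. Choose $s\geq 1$ with $\cA_{s+1}=\cA_s$. Then $\gamma=\prod_{i<s}\gamma_{\cA_i}$ is an invariant function on $\Omega(\cA_s)$. Repeated use of Proposition~\ref{pro-step} gives
\begin{gather}
K_n(a,b)=\sum_{\x\in\Omega(\cA_s)}\gamma(\x)\varphi(\ell(\x)),\label{eq-descent}\\
|R|^{n^2}\big|Z\big(\tfrac12(ax+x^{-1}b)\big)\big|=|\gamma(\x)|^2\,\Theta_{\cA_s}(\x)\le|\gamma(\x)|^2|\cA_s(\x)|^2\label{eq-theta}
\end{gather}
for $\x\in\Omega(\cA_s)$. A linear form is called a trace if it vanishes on commutators. If $\ell$ is a trace on $\cA_s$, then $Q=0$ on $\cA_s(\x)$, and equality holds in \eqref{eq-theta}.

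Let $\cN=\cJ_0+\dots+\cJ_s$. Call an $R$-linear form $\tau:\cM\to R$ \emph{admissible} if it vanishes on $\cM^++\cN$. Replacing $\ell$ by $\ell+\tau$ changes neither the algebras $\cA_i$ nor $\gamma$. Since $\pi\cM\subset\cN$, it does not change $(a,b)$ modulo $\pi^{k-1}$ either. Let $\mathcal S=\cA_s/\cJ_s$, a semisimple $\F_q$-algebra.

\begin{lem}\label{lem-admissible}
\begin{enumerate}
\item[(i)] Every $R$-linear form $\mathcal S\to R$ vanishing on $\mathcal S^+$ is induced by an admissible form.
\item[(ii)] There is an admissible $\tau$ such that $\ell+\tau$ is a trace on $\cA_s$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) These forms take values in $\pi^{k-1}R\simeq\F_q$, and $\cN$ is graded. By linear algebra over $\F_q$ it suffices to show that $\cN\cap\cA_s=\cJ_s$. Let $z_0+\dots+z_s\in\cA_s$ with $z_i\in\cJ_i$. Then $z_0\in\cJ_0\cap\cA_1$. This is a nilpotent ideal of $\cA_1$, so it lies in $\cJ_1$, and $z_0$ can be absorbed into $z_1$. Continuing in this way we find that the sum lies in $\cJ_s$.

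(ii) Since $\cA_s'=\cA_s$, the form $\beta(u,z)=\ell([u,z])$ descends to $\mathcal S\times\mathcal S$. By \eqref{eq-cocycle}, $u\mapsto\beta(u,\cdot)$ is a derivation from $\mathcal S$ into its dual bimodule. A semisimple algebra over a finite field is separable, and every derivation of a separable algebra into a bimodule is inner \cite{Hoch}. Hence $\beta(u,z)=\lambda([u,z])$ for a linear form $\lambda$ on $\mathcal S$. As $\beta$ vanishes on pairs of equal parity, we may take $\lambda$ to be zero on $\mathcal S^+$. Apply (i) to $-\lambda$.
\end{proof}

\begin{lem}\label{lem-orbits}
Let the even units of $\cA_s$ act on $\Omega(\cA_s)$ by conjugation.
\begin{enumerate}
\item[(i)] There are at most $4^n$ orbits. The orbit $O$ of $\x$ satisfies $4^{-n}\le|O|/|\cA_s(\x)|\le4^n$.
\item[(ii)] If the characteristic of $\F_q$ exceeds $2n$, then any two orbits are separated by a trace $\mathcal S\to R$ that vanishes on $\mathcal S^+$.
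\end{enumerate}
\end{lem}

\begin{proof}
Idempotents lift modulo the radical. So the semisimple quotient of any subalgebra of $\cM$ is of the form $\prod_iM_{m_i}(\F_{q_i})$ with $\sum m_i\le2n$. In particular, at least a proportion $2^{-2n}$ of the elements of such a subalgebra are units. Apply this to $\cA_s^+$ and to the centralizer of $\x$ in it. The latter has additive index $|\cA_s(\x)|$, and the bounds for $|O|$ follow.

Suppose that $g\x=\x_1g$, where $\x,\x_1\in\Omega(\cA_s)$ and $g=g^++g^-$ is a unit of $\cA_s$. Then $\bar g=g^+-g^-$ is a unit with the same property. The even element $h=g^++g^-\x$ agrees with $g$ on the $+1$-eigenspace of $\x$ in $R^{2n}$, and with $\bar g$ on the $-1$-eigenspace. So $h$ maps these eigenspaces bijectively onto those of $\x_1$. Thus $h$ is a unit, and $\x_1=h\x h^{-1}$.

It follows that the orbit of $\x$ is determined by the conjugacy class of the idempotent $(1+\x)/2$ in $\cA_s$. This class is determined by the ranks $r_i$ of its images in the factors $M_{m_i}(\F_{q_i})$ of $\mathcal S$. There are at most $\prod(m_i+1)\le4^n$ possibilities.

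The matrix trace of $\x$ in the $i$-th factor is $2r_i-m_i$. In characteristic greater than $2n$ it determines $r_i$, so traces on $\mathcal S$ separate the orbits. Finally, if $\lambda$ is a trace, then so is $u\mapsto\lambda(u^-)=\frac12(\lambda(u)-\lambda(\bar u))$, and the two agree on odd elements.
\end{proof}

\subsection{Small primes}

Let $R=\Z/p^k\Z$. In this subsection a bounded power of $p$ may be lost. When $p=2$ we lift all matrices to $M=M_n(\Z_2)$ and use the Haar measure of total mass $1$ on $M$. Then $K_n(a,b)=|R|^{n^2}\int_{\GL_n(\Z_2)}\varphi(f(x))\,dx$. We will use that a map $u\mapsto u+2P(u)$ is a bijective isometry of $M$ whenever $P$ is a power series over $\Z_2$ whose coefficients tend to $0$.

\begin{lem}\label{lem-lower}
For every $y\in M_n(R)$ there is an $a\equiv y\pmod{p^{k^\flat}}$ with
\[
|K_n(a,y)|\gg_{n,p}|R|^{n^2/2}|Z(y)|^{1/2}.
\]
\end{lem}

\begin{proof}
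Let $p$ be odd, and let $\Sigma$ be the part of $K_n(y,y)$ with $x\equiv I\pmod p$. It is the average over $z\in M_n(R)$ of $\psi(-p^{k-1}z)K_n(y+p^{k-1}z,y)$. The point $x=I$ satisfies \eqref{eq-first}, so \eqref{eq-square} gives
\[
|\Sigma|^2=|pM_n(R)|\cdot|\{u\in pM_n(R):p(yu+uy)=0\}|\ge p^{-2n^2}|R|^{n^2}|Z(y)|.
\]

Let $p=2$. If $k\le3$, every $a$ is allowed, and it is enough to note that $\E_a\,\psi(-a)K_n(a,y)=\psi(y)$ has modulus $1$. For $k\ge4$ and $z\in M$ put
\[
I_z=\int_{I+8M}\psi\big(y(x+x^{-1})+2^{k-4}z(x-I)\big)\,dx.
\]
Detecting $x\equiv I\pmod8$ by characters shows that $|R|^{n^2}|I_z|\le\max|K_n(a,y)|$, the maximum being over $a\equiv y\pmod{2^{k-4}}$. Substitute
\[
x=I+32u^2+8u\sqrt{I+16u^2},\qquad u\in M.
\]
The map $u\mapsto(x-I)/8$ is an isometry of the above form. Changing the sign of $u$ inverts $x$, so $x+x^{-1}=2I+64u^2$. Therefore
\[
8^{2n^2}|I_z|^2=\Big|\int_M\psi(64yu^2)(-1)^{\tr zu}\,du\Big|^2=\int_L\psi(64yv^2)(-1)^{\tr zv}\,dv,
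\]
where $L=\{v\in M:64(yv+vy)\equiv0\pmod{2^k}\}$. Averaging over $z$ restricts the last integral to $v=2v_1\in L\cap2M$. There $\psi(64yv^2)=\psi(64(yv+vy)v_1)=1$. So the average is the measure of $L\cap2M$, which is at least $2^{-n^2}|Z(y)|/|R|^{n^2}$.
\end{proof}

\begin{lem}\label{lem-two}
Part (i) of Theorem~\ref{thm-pointwise} holds for $c=2^k$.
\end{lem}

\begin{proof}
It suffices to bound $I_D=\int_D\varphi(f(x))\,dx$ for one class $D=x_0(I+8M)$. For $g=I+4u$ we have
\[
g^2=I+8(u+2u^2),\qquad g-g^{-1}=8(u-2u^2+8u^3-\cdots),
\]
and both brackets are isometries in $u$. Write a pair of points of $D$ as $(xg,xg^{-1})$ with $g\in I+4M$. This gives
\[
|I_D|^2=2^{-n^2}\int_{x_0(I+4M)}\ \int_{\{g\,:\,xg^{-1}\in D\}}\psi\big((ax-x^{-1}b)(g-g^{-1})\big)\,dg\,dx.
\]
In the inner integral $g$ runs over a class modulo $8$, so $g-g^{-1}$ is uniformly distributed in a class modulo $16$. The inner integral therefore vanishes unless $ax\equiv x^{-1}b\pmod{2^{k^\flat}}$.

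If this congruence has no solution in $x_0(I+4M)$, then $I_D=0$. Otherwise let $x_1$ be a solution, and put $y=ax_1$, so that $y\in\cY(a,b)$. Any other solution is $x_1g$ with $g\in I+4M$ and $yg\equiv g^{-1}y$. This implies $gy\equiv yg^{-1}$. So $v=g-g^{-1}$ satisfies $yv+vy\equiv0\pmod{2^{k^\flat}}$, that is, $16v\in Z(y)$. Hence the solutions have measure $O_n(|Z(y)|/|R|^{n^2})$, and the same bound holds for $|I_D|^2$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm-pointwise}}

Both the sum and $H$ factor over the primes, so let $c=p^k$.

(i) By Lemma~\ref{lem-two} we may assume that $p$ is odd. If $\Omega(\cA_s)$ is empty, the sum vanishes. Otherwise \eqref{eq-descent} and Lemma~\ref{lem-orbits}(i) give an $\x\in\Omega(\cA_s)$ with
\[
|K_n(a,b)|\le16^n\,|\gamma(\x)|\,|\cA_s(\x)|.
\]
Let $\tau$ be as in Lemma~\ref{lem-admissible}(ii), and let $(a',b')$ be the pair that corresponds to $\ell+\tau$. For this pair \eqref{eq-theta} is an equality:
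\[
|\gamma(\x)|\,|\cA_s(\x)|=|R|^{n^2/2}|Z(y)|^{1/2},\qquad y=\tfrac12(a'x+x^{-1}b').
\]
Since $\x\in\cA_1$, \eqref{eq-first} shows that $y\in\cY(a,b)$.

(ii) We may assume that $\cY(a,b)$ is not empty. Choose $y\in\cY(a,b)$ with $|Z(y)|$ maximal, and a corresponding $x$. Without leaving the class modulo $p^{k^\flat}$ we may replace $(a,b)$ by $(yx^{-1},xy)$. For $p\le2n$ the claim then follows from Lemma~\ref{lem-lower} and \eqref{eq-inv}.

Let $p>2n$. Now $\x$ commutes with $\m$, so it lies in every $\cA_i$. Let $O$ be its orbit in $\Omega(\cA_s)$. By \eqref{eq-theta} and Lemma~\ref{lem-orbits}(i),
\[
|O|\,|\gamma(\x)|\ge4^{-n}H(a,b;p^k).
\]
Let $\ell_1=\ell+\tau$ be a trace on $\cA_s$, with $\tau$ admissible. For each trace $\lambda$ on $\mathcal S$ that vanishes on $\mathcal S^+$ choose an admissible form $\tau_\lambda$ inducing it. Let $(a_\lambda,b_\lambda)$ be the pair that corresponds to $\ell_1+\tau_\lambda$. These $\lambda$ form an $\F_p$-vector space. By \eqref{eq-descent}, Lemma~\ref{lem-orbits}(ii) and the orthogonality of characters,
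\[
\E_\lambda\,\varphi(-\lambda(\x))K_n(a_\lambda,b_\lambda)=\sum_{\x_1\in O}\gamma(\x_1)\varphi(\ell_1(\x_1))=|O|\,\gamma(\x)\varphi(\ell_1(\x)).
\]
So one of the pairs $(a_\lambda,b_\lambda)$ has the required property. \qed

\section{Examples}\label{sec-examples}

\subsection{Pairs whose product is scalar}

Let $l=\lceil n/2\rceil$, and let $k\ge\nu_1\ge\dots\ge\nu_l\ge0$ be given. Define $t_1\le\dots\le t_n$ by
\[
t_i=k-\nu_i,\qquad t_{n+1-i}=2t_l-t_i\qquad(i\le l).
\]
For a unit $\varepsilon$ put
\[
a=\varepsilon\diag(\pi^{t_n},\dots,\pi^{t_1}),\qquad b=\diag(\pi^{t_1},\dots,\pi^{t_n}).
\]
Then $\nu_i(b)=\nu_i$ for $i\le l$, and $ab=ba=\alpha I$ with $\alpha=\varepsilon\pi^{2t_l}$.

\begin{pro}\label{pro-scalar}
For this pair $q^{\sigma_n(b)}\kappa_n(a,b)=\vartheta+O_n(q^{-1/2})$, where $\vartheta=1$ for even $n$, and $\vartheta=q^{\nu_l/2}\kappa_1(\varepsilon\pi^{t_l},\pi^{t_l})$ for odd $n$.
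\end{pro}

\begin{proof}
This is clear if $n\le1$ or $\nu_1=0$. Otherwise cancel $\pi$ until $t_1=0$. Then $b$ has the form \eqref{eq-b}, and $a_{nn}$ is a unit. By Proposition~\ref{pro-cells} and Theorem~\ref{thm-local},
\[
\kappa_n(a,b)=S_0+O_n\big(q^{-\sigma_n(b)-1/2}\big).
\]
We compute $S_0$ from Proposition~\ref{pro-reduction}(ii).

Assume that \eqref{eq-event} holds with $j=0$, so that $\eta=a\xi-\lambda\e_1$ for some $\lambda\in R$. The plane $V_0=h_0R^2$ has the basis $\e_1,\xi$, and $V_1=h_1R^2$ has the basis $\e_1,a\xi$. We have $aV_0\subset V_1$ and $bV_1\subset V_0$. The map $x=h_0sh_1^{-1}:V_1\to V_0$ sends $\e_1$ to $\xi$ and $\eta$ to $\e_1$. So on $V_1$
\begin{align*}
ax&:\ \e_1\mapsto a\xi,& a\xi&\mapsto\alpha\e_1+\lambda a\xi,\\
x^{-1}b&:\ \e_1\mapsto a\xi-\lambda\e_1,& a\xi&\mapsto\alpha\e_1.
\end{align*}
The two traces are $\lambda$ and $-\lambda$, whence $\psi(a^\dagger s+b^\dagger s^{-1})=1$.

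The matrices $a'',b''$ represent the maps induced by $a,b$ between $R^n/V_0$ and $R^n/V_1$. Since $(a\xi)'=\eta'$ is primitive, $a_{ii}\xi_i$ is a unit for some $i\ge2$. For this $i$ we have $(a_{ii},b_{ii})=(a_{nn},b_{nn})$. The basis vectors other than $\e_1$ and $\e_i$ span a common complement of $V_0$ and $V_1$ that is stable under $a$ and $b$. By \eqref{eq-inv}, $\kappa_{n-2}(a'',b'')=\kappa_{n-2}(a^\circ,b^\circ)$, where the circle indicates that the first and last diagonal entries are deleted.

Finally, $P_0=1+O(q^{-1})$, and $(a\xi)'$ is primitive with probability $1+O(q^{-1})$. Given $s$ and $h_0$, the vector $\eta'$ is uniform among the primitive vectors of $R^{n-1}$. Hence
\[
S_0=\big(1+O(q^{-1})\big)\,q^{-k(n-1)}\,\kappa_{n-2}(a^\circ,b^\circ).
\]
The pair $(a^\circ,b^\circ)$ is of the same shape, with the same $\vartheta$, and $\sigma_n(b)=k(n-1)+\sigma_{n-2}(b^\circ)$. The claim follows by induction.
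\end{proof}

\subsection{The proof of Theorem~\ref{thm-sharp}}

By the Chinese remainder theorem we may assume that $c=p^k$ and $g_i=p^{k-\nu_i}$. We need a pair with $\nu_i(b)=\nu_i$ for $i\le l$ and $|K_n(a,b)|\gg_n|R|^{n^2}p^{-\sigma_n(b)}$.

In Proposition~\ref{pro-scalar} we can arrange that $|\vartheta|\ge2^{-1/2}$. This is clear unless $n$ is odd and $\nu_l\ge1$. In that case work over $R_1=\Z/p^{\nu_l}\Z$, where Parseval's identity gives
\[
\sum_{\varepsilon\in R_1}|K_1(\varepsilon,1)|^2=|R_1||R_1^*|.
\]
The non-units contribute at most $1$, by Lemma~\ref{lem-types} if $\nu_l\geq2$ and because $K_1(0,1)=-1$ if $\nu_l=1$. So $|K_1(\varepsilon,1)|^2\ge|R_1|/2$ for some unit $\varepsilon$. Since $|\GL_n(R)|\gg|R|^{n^2}$, this proves the theorem for all $p$ that are sufficiently large in terms of $n$.

For the remaining primes we use Lemma~\ref{lem-lower} with the integer matrix $y$ defined by $y\e_i=p^{t_i}\e_{n+1-i}$. It has the same type as $b$. It suffices to show that the image of $u\mapsto yu+uy$ on $M_n(R)$ has at most $p^{2\sigma_n(y)}$ elements.

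The matrix $y$ is a direct sum of blocks $y_1,\dots,y_l$, where $y_i$ acts on the span of $\e_i$ and $\e_{n+1-i}$ and is divisible by $p^{t_i}$. Let $n_i\in\{1,2\}$ be the size of $y_i$. A block of size $2$ has the eigenvalues $\pm p^{t_l}$, and a block of size $1$ equals $p^{t_l}$. So the map $u\mapsto y_iu+uy_j$ on $n_i\times n_j$ matrices has rank $\lceil n_in_j/2\rceil$ over $\mathbb Q$, and it is divisible by $p^{t_{\min(i,j)}}$. The image modulo $p^k$ therefore has length at most
\[
\sum_{i,j\le l}\lceil n_in_j/2\rceil\,\nu_{\min(i,j)}=\sum_{i\le n/2}2(n+1-2i)\nu_i+\delta(n)\nu_l=2\sigma_n(y).
\]
This completes the proof. \qed

\subsection{Coefficients of given rank}

\begin{proof}[The proof of Corollary~\ref{cor-rank}]
Since $k\ge2$, every $y\in\cY(A,B)$ has the same rank modulo $p$ as $B$. Moreover $y\in\cY(y,y)$ for every $y$. By Theorem~\ref{thm-pointwise} we have to show that the maximum of $|Z(y)|$ over the matrices $y$ of rank $r$ modulo $p$ is $p^{kh}$.

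Let $\bar y$ be the reduction of $y$ modulo $p$, so that $|Z(y)|\le p^{k\dim Z(\bar y)}$. Put $\mu_i=\dim(\ker\bar y^i/\ker\bar y^{i-1})$, and let $m$ be the size of the invertible part of $\bar y$. With $d=n-r$ we have
\[
d=\mu_1\ge\mu_2\ge\cdots,\qquad m+\sum_{i\ge2}\mu_i=r.
\]
A nilpotent matrix is conjugate to its negative, and an element of $Z(\bar y)$ maps the generalized eigenspace of $\lambda$ into that of $-\lambda$. Hence
\[
\dim Z(\bar y)\le d^2+\sum_{i\ge2}\mu_i^2+2\lfloor m/2\rfloor\lceil m/2\rceil.
\]
For any such $\mu_i$ and $m$, take for $y$ an integral nilpotent Jordan matrix plus a block $I_{\lceil m/2\rceil}\oplus(-I_{\lfloor m/2\rfloor})$. Then equality holds over $\F_p$ and over $\mathbb Q$, and so $|Z(y)|=p^{k\dim Z(\bar y)}$. It remains to maximize the right hand side.

If $r\le2d$, then $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ are at most $d$. Turning them into two further parts $\mu_i$ does not decrease the expression. So we may take $m=0$, and the maximum is $d^2+r^2$ for $r\le d$, and $2d^2+(r-d)^2$ for $d\le r\le2d$.

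If $r\ge2d$, then
\[
\sum_{i\ge2}\mu_i^2+\frac{m^2}2\le\frac{r(r-m)}2+\frac{m^2}2\le\frac{r^2}2.
\]
So the maximum is $d^2+\lfloor r^2/2\rfloor$, attained at $m=r$.
\end{proof}

\end{document}
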